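\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\roman*),itemsep=.5ex}
\newcommand{\R}{\mathbb R}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Haus}[1]{\mathscr H^{#1}}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\E}{\mathcal E}
\newcommand{\di}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\capa}{\mathrm{cap}}
\renewcommand{\div}{\mathrm{div}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Null sets, Leibniz rule and Gauss--Green formula]{Fractional divergence-measure fields: exact null sets, optimal Leibniz rule and Gauss--Green formula on $BV^\alpha$ sets}
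\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,1)$ and let $p,q$ be conjugate exponents. We characterize the sets on which the fractional divergence-measure of every field in $\DM^{\alpha,p}(\R^n)$ vanishes. The critical dimension is $n-\alpha q$. For $1<p<\infty$, a bounded $L^q$ function multiplies $\DM^{\alpha,p}(\R^n)$ into itself if and only if its fractional gradient is in $L^q$. For $p=\infty$, we prove integration by parts against all bounded $BV^\alpha$ functions. The key is the embedding $BV^\alpha\cap L^\infty\subset W^{\alpha/3,3}$, which also shows that the distributional and the usual fractional perimeters are comparable. Two questions of Comi and Stefani are answered: the Gauss--Green formula holds on every $BV^\alpha$ set, while the precise representative of a bounded $BV^\alpha$ function may fail to exist on a set of positive $\Haus{n-\alpha}$ measure.
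\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $\alpha\in(0,1)$ and $p,q\in[1,\infty]$ satisfy $\frac1p+\frac1q=1$. Function spaces are over $\R^n$, with $n\ge2$ unless otherwise stated.

\subsection{The classical framework}

The calculus of $L^p$ vector fields $F$ whose divergence is a finite measure was developed by Anzellotti~\cite{A} and Chen--Frid~\cite{CF}, among others. It rests on two facts. First, $\div F$ does not charge sets of $\sigma$-finite $\Haus{n-q}$ measure if $\frac n{n-1}\le p<\infty$, nor $\Haus{n-1}$-null sets if $p=\infty$, see~\cite{Si,PT}. Second, $F$ can be multiplied by any bounded function in $W^{1,q}$, or in $BV$ if $p=\infty$. The Gauss--Green formula on sets of finite perimeter follows.

\subsection{The fractional framework}

The \emph{fractional gradient} of a bounded Lipschitz function is
\[
\nabla^\alpha\xi(x)=\int_{\R^n}k(y-x)\,(\xi(y)-\xi(x))\di y,\qquad k(z)=\mu_{n,\alpha}\frac{z}{|z|^{n+\alpha+1}},
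\]
where $\mu_{n,\alpha}>0$ is chosen so that its Fourier symbol is $i\zeta|\zeta|^{\alpha-1}$. For a field $F$ and a function $g$ in some Lebesgue space, one defines the distributions
\[
\langle\div^\alpha F,\xi\rangle=-\int F\cdot\nabla^\alpha\xi\di x,\qquad
\langle D^\alpha g,\xi\rangle=-\int g\,\nabla^\alpha\xi\di x,\qquad\xi\in C_c^\infty.
\]
We write $\nabla^\alpha g$ for $D^\alpha g$ when it is a function. Following~\cite{CS19,CSS,CS}, we say that $F\in L^p$ belongs to $\DM^{\alpha,p}$ if $\div^\alpha F$ is a finite measure, and that $g\in L^p$ belongs to $BV^{\alpha,p}$ if $D^\alpha g$ is a finite measure. We set $BV^\alpha=BV^{\alpha,1}$ and
\[
S^{\alpha,q}=\{g\in L^q:\nabla^\alpha g\in L^q\},\qquad\|g\|_{\alpha,q}=\|g\|_q+\|\nabla^\alpha g\|_q.
\]
For $1<q<\infty$, this is the Bessel potential space $L^{\alpha,q}$, and $C_c^\infty$ is dense in it~\cite{BCCS}. For $F\in L^p$ and $g\in L^q$, the \emph{non-local divergence} is the distribution
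\begin{gather*}
\langle\div^\alpha_\NL(g,F),\xi\rangle=\int F\cdot\nabla^\alpha_\NL(g,\xi)\di x,\\
\nabla^\alpha_\NL(g,\xi)(x)=\int k(y-x)(g(y)-g(x))(\xi(y)-\xi(x))\di y.
\end{gather*}
Finally, $(g)_{x,r}$ is the average of $g$ on $B_r(x)$, and $g^\star(x)=\lim_{r\to0}(g)_{x,r}$ where the limit exists.

Comi and Stefani introduced $\DM^{\alpha,p}$ and proved the following.

\begin{theorem}[{\cite[Th.~1.7]{CS}}]\label{t:known}
Let $F\in\DM^{\alpha,p}$.
\begin{enumerate}
\item For $p<\frac n{n-\alpha}$, the measure $\div^\alpha F$ may have atoms.
\item For $\frac n{n-\alpha}\le p<\frac n{1-\alpha}$, it vanishes on sets of $\sigma$-finite $\Haus{n-\frac{nq}{n+(1-\alpha)q}}$ measure.
\item For $\frac n{1-\alpha}\le p\le\infty$, one has $|\div^\alpha F|\ll\Haus{\frac nq-\alpha}$.
\end{enumerate}
\end{theorem}

They also proved a Leibniz rule~\cite[Th.~1.8]{CS} for bounded $g$ in a Besov space $B^\beta_{q,1}$. There $\beta=\alpha$ if $p<\frac n{n-\alpha}$ or $p=\infty$, while otherwise $\beta$ must exceed a threshold which is at least~$\alpha$. This gives a Gauss--Green formula for $F\in\DM^{\alpha,\infty}$ and $\chi_E\in W^{\alpha,1}$.

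Their examples show that the dimensions in Theorem~\ref{t:known} cannot be raised above $n-\alpha q$, which leaves a gap for every $\frac n{n-\alpha}<p<\infty$. After~\cite[Cor.~1.9]{CS}, they ask whether the Gauss--Green formula holds for all $\chi_E\in BV^\alpha$, and whether $g^\star$ exists $\Haus{n-\alpha}$-a.e.\ for $g\in BV^{\alpha,\infty}$. For such $g$, it is known from~\cite{CSS} that $|D^\alpha g|\ll\Haus{n-\alpha}$ and that $g^\star$ exists $\Haus{n-\alpha+\eps}$-a.e.\ for all $\eps>0$. A related question, raised in~\cite[Sec.~1.1]{CSOn}, is whether a set with $\chi_E\in BV^{\alpha,\infty}$ can have infinite fractional perimeter $P_\alpha(E)=[\chi_E]_{W^{\alpha,1}}$.

\subsection{Main results}

For $q<\infty$ and a compact set $K$, let
\[
\capa_{\alpha,q}(K)=\inf\big\{\|u\|_{\alpha,q}^q:u\in C_c^\infty,\ \chi_K\le u\le2\big\}.
\]
For a Borel set, we take the supremum over its compact subsets. Our first result closes the gap in Theorem~\ref{t:known}.

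\begin{theorem}[Exact null sets]\label{t:null}
Let $p\in(1,\infty]$. A Borel set $B$ satisfies $|\div^\alpha F|(B)=0$ for all $F\in\DM^{\alpha,p}$ if and only if $\capa_{\alpha,q}(B)=0$. Moreover:
\begin{enumerate}
\item For $p<\infty$, these are the null sets of the Bessel capacity $C_{\alpha,q}$. If $\frac n{n-\alpha}\le p<\infty$, they include all Borel sets of $\sigma$-finite $\Haus{n-\alpha q}$ measure, and no set of larger Hausdorff dimension.
\item For $p=\infty$, there are compact sets $K_0,K_1$, both of positive and finite $\Haus{n-\alpha}$ measure, with $\capa_{\alpha,1}(K_0)=0<\capa_{\alpha,1}(K_1)$.
\end{enumerate}
\end{theorem}

Set $X^{\alpha,q}=S^{\alpha,q}$ for $q>1$ and $X^{\alpha,1}=BV^\alpha$, and let $g_\eps=\varrho_\eps*g$ be a standard mollification. The hypotheses of the next theorem are the exact counterparts of the classical ones.

\begin{theorem}[Integration by parts and Leibniz rule]\label{t:leibniz}
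Let $p\in[1,\infty]$, $F\in\DM^{\alpha,p}$ and $g\in L^\infty\cap X^{\alpha,q}$. Then $|\div^\alpha F|$-a.e.\ point is a Lebesgue point of $g$. The measures $F\cdot\nabla^\alpha g_\eps\,\Leb n$ converge weakly$^*$ to a finite measure $(F,D^\alpha g)$, which equals $F\cdot\nabla^\alpha g\,\Leb n$ whenever $D^\alpha g$ is a function. Furthermore,
\begin{equation}\label{e:ibp}
\int_{\R^n}g^\star\di\div^\alpha F=-(F,D^\alpha g)(\R^n)
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{e:leibniz}
\div^\alpha(gF)=g^\star\,\div^\alpha F+(F,D^\alpha g)+\div^\alpha_\NL(g,F).
\end{equation}
\end{theorem}

We call $g$ a \emph{multiplier} of $\DM^{\alpha,p}$ if $gF\in\DM^{\alpha,p}$ for all $F\in\DM^{\alpha,p}$.

\begin{theorem}[Optimal class of multipliers]\label{t:mult}\leavevmode
\begin{enumerate}
\item Let $1<p<\infty$ and $g\in L^\infty\cap L^q$. Then $g$ is a multiplier of $\DM^{\alpha,p}$ if and only if $g\in S^{\alpha,q}$. In this case, for $F\in\DM^{\alpha,p}$, we have $gF\in\DM^{\alpha,r}$ for all $r\in[1,p]$, and $\div^\alpha_\NL(g,F)$ is an $L^1$ function with zero integral and
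\[
\|\div^\alpha_\NL(g,F)\|_1\le C_{n,\alpha,p}\|F\|_p\|\nabla^\alpha g\|_q.
\]
\item For $p\in\{1,\infty\}$, some $g\in L^\infty\cap X^{\alpha,q}$ is not a multiplier. Hence the last term in~\eqref{e:leibniz} need not be a measure.
\end{enumerate}
\end{theorem}

The case $p=\infty$ of Theorem~\ref{t:leibniz} rests on the following inequality. It has no analogue for $\alpha=1$, where a jump makes the left-hand side infinite.

\begin{theorem}[Cubic inequality]\label{t:cubic}
If $n\ge1$ and $g\in BV^{\alpha,\infty}$, then
\begin{equation}\label{e:cubic}
\int_{\R^n}\int_{\R^n}\frac{|g(x)-g(z)|^3}{|x-z|^{n+\alpha}}\di x\di z\le C_{n,\alpha}\|g\|_\infty^2\,|D^\alpha g|(\R^n).
\end{equation}
\end{theorem}

\begin{corollary}[Gauss--Green formula on $BV^\alpha$ sets]\label{c:gg}
For every measurable set $E$,
\[
\mu_{n,\alpha}^{-1}|D^\alpha\chi_E|(\R^n)\le P_\alpha(E)\le C_{n,\alpha}|D^\alpha\chi_E|(\R^n).
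\]
In particular, $\chi_E\in BV^\alpha$ if and only if $\chi_E\in W^{\alpha,1}$. If $p\in(1,\infty]$, $F\in\DM^{\alpha,p}$ and $\chi_E\in X^{\alpha,q}$, then
\[
\div^\alpha F(E^1)=-\int_{\R^n}F\cdot\nabla^\alpha\chi_E\di x,
\]
where $E^1$ is the set of points of density one of $E$.
\end{corollary}

Indeed, the upper bound is~\eqref{e:cubic} for $g=\chi_E$. The lower bound, and the fact that $D^\alpha\chi_E$ is a function when $P_\alpha(E)<\infty$, are in~\cite[Prop.~4.8]{CS19}. The last formula is then~\eqref{e:ibp}.

The question about the precise representative, in contrast, has a negative answer.

\begin{corollary}[Exceptional sets of bounded $BV^\alpha$ functions]\label{c:precise}
A compact set $K$ has $\capa_{\alpha,1}(K)=0$ if and only if there is $g\in BV^\alpha\cap L^\infty$ such that $g^\star$ exists at no point of $K$. This can happen with $\Haus{n-\alpha}(K)>0$.
\end{corollary}

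Let us indicate the closest earlier work. For $p<\infty$, Theorem~\ref{t:null} uses the principle, going back to Grun-Rehomme~\cite{GR}, that measures in the dual of a Sobolev space ignore sets of zero capacity. Sufficiency in Theorem~\ref{t:mult}(i) relies on Li's version~\cite{Li} of the Kenig--Ponce--Vega estimate~\cite{KPV}. For $n=1$ and $D^\alpha g\ge0$, Theorem~\ref{t:cubic} corresponds to the symmetrization estimates for Riesz kernels of Prat~\cite{P} and Mateu--Prat--Verdera~\cite{MPV}, and the one-dimensional fact behind $K_0$ is essentially Prat's theorem. Our proof is different and needs no restriction on sign or dimension. Corollary~\ref{c:precise} complements Spector's result~\cite{Sp} that $\|\nabla^\alpha u\|_1$ does not control the integral of $u$ against the $(n-\alpha)$-dimensional Hausdorff content.

We do not characterize the multipliers for $p\in\{1,\infty\}$, nor do we give a geometric description of $\capa_{\alpha,1}$.

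\subsection{Organization of the paper}

Section~\ref{s:proofs} contains the proofs of the results above, except for Theorems~\ref{t:null}(ii) and~\ref{t:mult}(ii). These follow from the examples in Section~\ref{s:examples}.

\section{Proofs of the main results}\label{s:proofs}

\subsection{General notation}

Sections 2.1--2.3 are valid for all $n\ge1$. We put $s=n-\alpha$. The positive constants $c,C$ may depend on $n,\alpha,p$ and on fixed auxiliary functions. We fix $\eta\in C_c^\infty(B_2)$ with $\chi_{B_1}\le\eta\le1$, and set $\eta_R=\eta(\cdot/R)$. For a test function or field $\phi$, we write $\phi_{x,r}=\phi((\cdot-x)/r)$.

We recall that $\nabla^\alpha=\nabla I_{1-\alpha}=I_{1-\alpha}\nabla$ on $C_c^\infty$, where $I_{1-\alpha}$ is the Riesz potential. For a suitable positive multiple $H$ of $z|z|^{\alpha-n-1}$, one has (see~\cite[Sec.~3]{CS19})
\begin{equation}\label{e:ftc}
H*\nabla^\alpha\xi=\xi\quad\text{for }\xi\in C_c^\infty,\qquad\|H(\cdot-h)-H\|_1=C|h|^\alpha.
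\end{equation}
For $\phi\in C_c^\infty$, we introduce the commutator
\[
T_\phi h(x)=\int k(y-x)(\phi(y)-\phi(x))\,h(y)\di y.
\]
Its kernel is symmetric, and $T_\phi1=\nabla^\alpha\phi$. Estimating the kernel in absolute value gives, for $r\in[1,\infty]$,
\begin{equation}\label{e:T}
\|T_\phi h\|_r\le C\|\phi\|_\infty^{1-\alpha}\|\nabla\phi\|_\infty^\alpha\|h\|_r,\qquad
\|T_\phi h\|_1\le C_\phi\int\frac{|h(y)|\di y}{(1+|y|)^{n+\alpha}}.
\end{equation}
In particular, $\|T_{\eta_R}h\|_r\le CR^{-\alpha}\|h\|_r$. The identities
\begin{equation}\label{e:prod}
D^\alpha(\phi h)=\phi\,D^\alpha h+T_\phi h,\qquad\div^\alpha(\phi F)=\phi\,\div^\alpha F+T_\phi\cdot F
\end{equation}
hold pointwise for bounded Lipschitz $h,F$, and hence by duality for $h,F\in L^r$. Finally, if $h\in L^\infty(\R)$ and $\tilde h(x)=h(x_1)$, then
\begin{equation}\label{e:1d}
D^\alpha\tilde h=\mathrm e_1\,(D^\alpha h\otimes\Leb{n-1}).
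\end{equation}
This follows by restricting the Fourier transform of $\nabla^\alpha\xi$ to the first axis; see also~\cite{CSOn}.

\subsection{Null sets and capacity}

\begin{proposition}[Compact null sets]\label{p:null}
Let $p\in(1,\infty]$ and let $K$ be compact. The following are equivalent, and they imply $|K|=0$.
\begin{enumerate}[label=(\alph*)]
\item $\capa_{\alpha,q}(K)=0$.
\item $|\div^\alpha F|(K)=0$ for all $F\in\DM^{\alpha,p}$.
\item For every open $U\supset K$ and $\eps\in(0,1)$, there is $u\in C_c^\infty(U)$ with $\chi_K\le u\le1+\eps$ and $\|u\|_{\alpha,q}\le\eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (c) implies (a). Assume (a), let $\mu=\div^\alpha F$, and take $u_j\in C_c^\infty$ with $\chi_K\le u_j\le2$ and $\|u_j\|_{\alpha,q}\to0$. For $\xi\in C_c^\infty$,
\[
\int\xi u_j\di\mu=-\int F\cdot(\xi\nabla^\alpha u_j+T_\xi u_j)\di x\to0.
\]
Since the $u_j$ are uniformly bounded, the left-hand side tends to zero for all $\xi\in L^1(|\mu|)$. Choosing $\xi=\chi_K\frac{\mathrm d\mu}{\mathrm d|\mu|}$ gives (b).

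Assume (b). Some smooth compactly supported field has $\div^\alpha F\ne0$ on a ball, and its translates show that $|K|=0$. Consider the convex set $\mathcal C=\{u\in C_c^\infty:\chi_K\le u\le1+\eps\}$, and suppose that $\inf_{\mathcal C}\|u\|_{\alpha,q}>0$. By the Hahn--Banach theorem, there are $f,F\in L^p$ such that $\tau=f+\div^\alpha F$ satisfies $\langle\tau,u\rangle\ge1$ on $\mathcal C$.

Given a ball $B$, pick $u_0\in\mathcal C$ equal to $1+\eps/2$ on $B$. If $\xi\in C_c^\infty(B)$ and $|\xi|\le\eps/2$, then $u_0\pm\xi\in\mathcal C$, so $|\langle\tau,\xi\rangle|\le\langle\tau,u_0\rangle$. Thus $\tau$ is a locally finite measure. Letting $u\to\chi_K$ within $\mathcal C$, we get $\tau(K)\ge1$. If $K\subset B_R$, then
\[
\div^\alpha(\eta_RF)=\eta_R\tau-\eta_Rf+T_{\eta_R}\cdot F
\]
is a finite measure by~\eqref{e:T}, and it charges $K$ because $|K|=0$. This contradicts (b), so the infimum is zero. Multiplication by a fixed $\phi\in C_c^\infty(U)$ with $\chi_K\le\phi\le1$ is bounded on $S^{\alpha,q}$, and (c) follows.
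\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:null}, except \textup{(ii)}]
The characterization follows from Proposition~\ref{p:null} by inner regularity. Let $1<q<\infty$. For compact $K$, the Bessel capacity $C_{\alpha,q}(K)$ is the infimum of $\|u\|_{L^{\alpha,q}}^q$ over Schwartz functions with $u\ge1$ on $K$. Take a smooth $\Psi\colon\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Then $\Psi(u)$ is admissible for $\capa_{\alpha,q}(K)$. Also $\|\Psi(u)\|_{\alpha,q}\le C\|u\|_{\alpha,q}$, by Strichartz's description of $L^{\alpha,q}$ through first differences~\cite{St}. Hence the two capacities are comparable on compact sets.

The remaining claims are standard properties of $C_{\alpha,q}$, see~\cite[Sec.~2.3 and~5.1]{AH}. Borel sets are capacitable. If $\alpha q\le n$, then sets of $\sigma$-finite $\Haus{n-\alpha q}$ measure are null, and null sets have dimension at most $n-\alpha q$.
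\end{proof}

\subsection{The cubic inequality}

We extend $\nabla^\alpha g$ and $g$ to a conjugate pair $(N,G)$ in the upper half-space, and apply an elliptic operator to $G^2|N|$. In dimension one, the gradients of $G$ and $|N|$ are orthogonal. In general, the error is controlled by the variation of the direction of $N$, which is in turn controlled by $\|\nabla^\alpha g\|_1$.

\begin{proof}[Proof of Theorem~\ref{t:cubic}]
In Steps 1--3 we assume that $g\in C_c^\infty$ and $\|g\|_\infty=1$, and we put $f=\nabla^\alpha g$.

\smallskip
\emph{Step 1: a conjugate system.}
For $\beta\in(0,1)$ and $y>0$, let
\[
P^\beta_y(x)=c_{n,\beta}\,y^{2\beta}(|x|^2+y^2)^{-\frac n2-\beta}
\]
be the Caffarelli--Silvestre kernel~\cite{CaS}, normalized to have unit mass. Its Fourier transform is $\theta_\beta(y|\zeta|)$, where $\theta_\beta(t)=c_\beta t^\beta\mathsf K_\beta(t)>0$ and $\mathsf K_\beta$ is the modified Bessel function. Fix $\beta=\frac{1-\alpha}2$. From $(t^\beta\mathsf K_\beta)'=-t^\beta\mathsf K_{1-\beta}$ and the same formula for $1-\beta$, we obtain $\kappa>0$ with
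\[
t^\alpha\theta_\beta'=-\kappa\,\theta_{1-\beta},\qquad\kappa\,\theta_{1-\beta}'=-t^\alpha\theta_\beta.
\]
Define $N(\cdot,y)=P_y^\beta*f$ and $G(\cdot,y)=\kappa P_y^{1-\beta}*g$. Taking Fourier transforms in $x$ gives
\begin{equation}\label{e:CR}
\partial_iN_j=\partial_jN_i,\qquad\nabla_xG=-y^\alpha\partial_yN,\qquad\partial_yG=y^\alpha\div_xN.
\end{equation}
In this proof $\nabla=(\nabla_x,\partial_y)$ and $L=\Delta_x+\partial_y^2+\frac\alpha y\partial_y$. By~\eqref{e:CR},
\[
LN=0,\qquad LG=2\alpha y^{\alpha-1}\div_xN.
\]
Let $w=|N|$. Since $N(\cdot,y)=(\nabla^\alpha P_y^\beta)*g$ and $\|\nabla^\alpha P^\beta_y\|_1=Cy^{-\alpha}$, we have
\begin{equation}\label{e:bounds}
|G|\le\kappa,\qquad y^\alpha w\le C,\qquad\|w(\cdot,y)\|_r\le\min\{\|f\|_r,\,Cy^{-\alpha}\|g\|_r\}\quad(r\ge1).
\end{equation}

\smallskip
\emph{Step 2: a differential inequality.}
On $\{w>0\}$, put $e=N/w$ and
\[
\Theta=|(\mathrm{Id}-e\otimes e)\nabla N|=(|\nabla N|^2-|\nabla w|^2)^{1/2}.
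\]
On $\{w=0\}$, where $\nabla w=0$ a.e., we read $\Theta$ and $\Theta^2/w$ as zero. From $LN=0$ we get
\begin{equation}\label{e:kato}
Lw\ge\frac{\Theta^2}w\quad\text{in distributions},\qquad L(w^3)=6w|\nabla w|^2+3w\Theta^2.
\end{equation}
For the first relation, compute $L\sqrt{w^2+\delta^2}$ and let $\delta\to0$. For the second, note that $w^3$ is $C^2$.

At a point where $w>0$, choose coordinates with $e=\mathrm e_1$, and let $a=\partial_1N_1$ and $b=\partial_yN_1$. All first derivatives of $N_2,\dots,N_n$ are $O(\Theta)$. So are $\partial_iN_1=\partial_1N_i$ for $i\ge2$. Hence
\[
\nabla w=(ae,b)+O(\Theta),\qquad y^{-\alpha}\nabla G=(-be,a)+O(\Theta),\qquad\div_xN=a+O(\Theta),
\]
while $e\cdot\nabla_xw=a$ and $\partial_yw=b$ exactly. In particular $(-be,a)\cdot\nabla w=0$. It follows that
\begin{gather*}
|\nabla G\cdot\nabla w|\le Cy^\alpha\Theta|\nabla w|,\qquad|\nabla G|^2\ge y^{2\alpha}\big(|\nabla w|^2-C\Theta|\nabla w|\big),\\
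\div_x(GwN)=2Gw\,\div_xN-y^\alpha w^2\partial_yw+O(w\Theta).
\end{gather*}
We insert these relations into
\[
L(G^2w)=G^2Lw+2w|\nabla G|^2+4\alpha y^{\alpha-1}Gw\,\div_xN+4G\,\nabla G\cdot\nabla w.
\]
Using $Lw\ge0$ and~\eqref{e:bounds}, we find, in distributions,
\begin{equation}\label{e:main}
\begin{split}
L(G^2w)\ge{}&2y^{2\alpha}w|\nabla w|^2+\tfrac{2\alpha}3y^{2\alpha-1}\partial_y(w^3)+2\alpha y^{\alpha-1}\div_x(GwN)\\
&-C\Theta\big(y^\alpha|\nabla w|+y^{\alpha-1}w\big).
\end{split}
\end{equation}

\smallskip
\emph{Step 3: integration.}
With all integrals over $\R^n\times(0,\infty)$, set
\[
J_0=\iint y^{2\alpha-1}w^3,\qquad J_1=\iint y^{1+2\alpha}w|\nabla w|^2,\qquad J_2=\iint y\,\frac{\Theta^2}w.
\]
By~\eqref{e:bounds} with $r=3$, we have $J_0<\infty$. Let $\chi\in C_c^\infty(\R;[0,1])$ equal $1$ near $0$, and put $\chi_m(y)=\chi(m^{-1}\log y)$. The formal adjoint of $L$ satisfies
\begin{gather*}
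L^*(y\chi_m)=(y\chi_m')'+(1-\alpha)\chi_m',\\
L^*(y^{1+2\alpha}\chi_m)=y^{2\alpha-1}\big(2\alpha(1+\alpha)\chi_m+O(1/m)\big).
\end{gather*}
The first expression is bounded in $L^1(0,\infty)$, uniformly in $m\ge1$. On the support of $\chi_m$, both $N$ and $\nabla N$ are bounded and integrable. We may therefore use these test functions, by inserting $\eta_R(x)$ and letting $R\to\infty$.

Test the two relations in~\eqref{e:kato} with $y\chi_m$ and $y^{1+2\alpha}\chi_m$, respectively. As $m\to\infty$, we get
\[
J_2\le C\|f\|_1,\qquad6J_1+3\iint y^{1+2\alpha}w\Theta^2=2\alpha(1+\alpha)J_0.
\]
The last integral is at most $CJ_2$, because $y^\alpha w\le C$. Thus
\[
\tfrac{\alpha(1+\alpha)}3J_0-CJ_2\le J_1\le J_0.
\]
Now test~\eqref{e:main} with $y\chi_m$. The left-hand side is at most $C\|f\|_1$, and the $x$-divergence contributes nothing. We integrate the term with $\partial_y(w^3)$ by parts and apply the Cauchy--Schwarz inequality to the error. As $m\to\infty$,
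\begin{align*}
C\|f\|_1&\ge2J_1-\tfrac{4\alpha^2}3J_0-C\sqrt{J_2}\big(\sqrt{J_1}+\sqrt{J_0}\big)\\
&\ge\tfrac{2\alpha(1-\alpha)}3J_0-CJ_2-C\sqrt{J_0J_2}.
\end{align*}
Since $\alpha(1-\alpha)>0$ and $J_0<\infty$, this gives $J_0\le C\|f\|_1$.

Let $\hat\psi\in C_c^\infty(\R^n\setminus\{0\})$ be radial and non-zero, and let $\psi_y=y^{-n}\psi(\cdot/y)$. Define a Schwartz field $\Phi$ by $\hat\Phi(\zeta)=-i\zeta|\zeta|^{-1-\alpha}\hat\psi(\zeta)/\theta_\beta(|\zeta|)$. Then $\psi_y*g=y^\alpha\sum_j(\Phi_j)_y*N_j(\cdot,y)$. By the Littlewood--Paley description of $W^{\alpha/3,3}=B^{\alpha/3}_{3,3}$, the left-hand side of~\eqref{e:cubic} is at most
\[
C\int_0^\infty y^{-\alpha-1}\|\psi_y*g\|_3^3\di y\le CJ_0\le C\|f\|_1.
\]

\smallskip
\emph{Step 4: approximation.}
If $g\in BV^\alpha\cap L^\infty$, then $\|\nabla^\alpha(\eta_Rg_\eps)\|_1\le|D^\alpha g|(\R^n)+CR^{-\alpha}\|g\|_1$, and~\eqref{e:cubic} follows from Fatou's lemma.

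If $g\in BV^{\alpha,\infty}$, then~\eqref{e:ftc} with $\xi=\varrho_\eps$ gives $g_\eps(\cdot-h)-g_\eps=(H(\cdot-h)-H)*\nabla^\alpha g_\eps$. Hence $\|g(\cdot-h)-g\|_1\le C|h|^\alpha|D^\alpha g|(\R^n)$. So $g-\varrho_R*g$ belongs to $BV^\alpha\cap L^\infty$, with supremum norm and variation at most twice those of $g$. Since $\|\nabla(\varrho_R*g)\|_\infty\to0$ as $R\to\infty$, Fatou's lemma concludes the proof.
\end{proof}

\begin{corollary}[Vanishing oscillation]\label{c:vmo}
Let $g\in BV^{\alpha,\infty}$. For $\Haus s$-a.e.\ $x$,
\begin{equation}\label{e:vmo}
g(x+r\,\cdot)-(g)_{x,r}\to0\quad\text{in }L^1_{\rm loc}\text{ as }r\to0.
\end{equation}
Moreover, $|D^\alpha g|$ vanishes on Borel sets of $\sigma$-finite $\Haus s$ measure.
\end{corollary}

\begin{proof}
By~\eqref{e:cubic}, the function $h(y)=\int|g(y)-g(z)|^3|y-z|^{-n-\alpha}\di z$ is integrable. Therefore $r^{-s}\int_{B_r(x)}h\to0$ for $\Haus s$-a.e.\ $x$, see~\cite[Sec.~2.4.3]{EG}. This quantity controls the average of $|g-(g)_{x,r}|^3$ on $B_r(x)$, which proves~\eqref{e:vmo}.

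Let $\nu=D^\alpha g$, and let $\phi\in C_c^\infty(B_1)$ satisfy $\chi_{B_{1/2}}\le\phi\le1$. Since $g$ is bounded, \eqref{e:vmo} implies
\begin{equation}\label{e:dens}
r^{-s}\int\phi_{x,r}\di\nu=-\int\big(g(x+rz)-(g)_{x,r}\big)\nabla^\alpha\phi(z)\di z\to0.
\end{equation}
This holds $|\nu|$-a.e., as $|\nu|\ll\Haus s$ by~\cite{CSS}. If $x$ is also a $|\nu|$-Lebesgue point of $\frac{\mathrm d\nu}{\mathrm d|\nu|}$, then $a(r)=r^{-s}|\nu|(B_r(x))$ satisfies $a(r/2)\le o(1)(1+a(r))$. Hence $a(r)\to0$. A measure whose $s$-density is zero almost everywhere vanishes on sets of finite $\Haus s$ measure, by~\cite[Th.~2.56]{AFP}.
\end{proof}

\subsection{Local estimates}

We measure the fractional variation near a ball by
\[
\E_g(x,r)=\int\Big(1+\frac{|z-x|}r\Big)^{-(n+1-\alpha)}\di|D^\alpha g|(z).
\]

\begin{lemma}[Localization]\label{l:local}\leavevmode
\begin{enumerate}
\item Fix $\phi\in C_c^\infty(B_1)$. For all $g\in BV^\alpha$,
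\[
r^{-\alpha}\int_{B_r(x)}|g-(g)_{x,r}|\di y+\big\|T_{\phi_{x,r}}(g-(g)_{x,r})\big\|_1\le C\,\E_g(x,r).
\]
\item Fix a divergence-free $V\in C_c^\infty(B_1;\R^n)$ equal to a constant vector $e$ on $B_{1/2}$. If $g$ is smooth and bounded with all its derivatives, then
\[
|\div^\alpha(gV_{x,r})-e\cdot\nabla^\alpha g|\le Cr^{-n}\E_g(x,r)\quad\text{on }B_{r/4}(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, let $x=0$ and $r=1$, and write $\E=\E_g(0,1)$. By mollification, \eqref{e:T} and~\eqref{e:prod}, we may assume $g\in C_c^\infty$. Let $v=I_{1-\alpha}g$ and $\Lambda=(-\Delta)^{\frac{1-\alpha}2}$, so that $\nabla v=\nabla^\alpha g$ and $g=\Lambda v$. Take $\vartheta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and set
\[
v_1=\vartheta\,(v-(v)_{0,4}),\qquad g_1=\Lambda v_1,\qquad g_2=g-(g)_{0,1}-g_1.
\]
The Poincar\'e inequality gives $\|g_1\|_1\le C\|v_1\|_{W^{1,1}}\le C\E$. On $B_3$ we have $\nabla^\alpha g_2=\nabla(v-v_1)=0$. Hence, on $B_2$,
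\[
|\nabla g_2|=|\Lambda\nabla(v-v_1)|\le C\int_{|z|\ge3}\frac{|\nabla(v-v_1)(z)|}{|z|^{n+1-\alpha}}\di z\le C\E.
\]
Since $g_1+g_2$ has zero average on $B_1$, also $|g_2|\le C\E$ on $B_2$.

These bounds control the first term in (i). For the second, use~\eqref{e:T} for $T_\phi g_1$, and
\[
\|T_\phi g_2\|_1=\|\nabla^\alpha(\phi g_2)\|_1\le C\|\phi g_2\|_{W^{1,1}}\le C\E.
\]
For (ii), note that $\div^\alpha V=0$. Thus, on $B_{1/4}$,
\[
\div^\alpha(gV)-e\cdot\nabla^\alpha g=\div^\alpha(g_1(V-e))+\div^\alpha(g_2V).
\]
The two terms are bounded there by $C\|g_1\|_1$ and $C\|g_2V\|_{W^{1,\infty}}$, respectively.
\end{proof}

If $g\in S^{\alpha,\infty}$, then (i) applied to $\eta_Rg$, with $R$ large, bounds the mean oscillation of $g$ on $B_r(x)$ by $Cr^\alpha\|g\|_{\alpha,\infty}$. By Campanato's criterion, such a $g$ is $\alpha$-H\"older continuous.

\subsection{Lebesgue points and proof of Theorem~\ref{t:leibniz}}

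\begin{lemma}[An auxiliary measure]\label{l:sigma}
Let $F,g$ be as in Theorem~\ref{t:leibniz}, and let $\mu=\div^\alpha F$. Then $\sigma_\eps=F\cdot\nabla^\alpha g_\eps\,\Leb n+g_\eps\mu$ converges weakly$^*$ to a finite measure $\sigma$ with $\sigma(\R^n)=0$. For $\phi\in C_c^\infty$ and $c\in\R$,
\begin{equation}\label{e:sigma}
\int\phi\di\sigma-c\int\phi\di\mu=-\int F\cdot T_\phi(g-c)\di x.
\end{equation}
\end{lemma}

\begin{proof}
The total variations of the $\sigma_\eps$ are bounded. Testing $\mu$ with $\phi g_\eps$ and using~\eqref{e:prod}, we get $\int\phi\di\sigma_\eps=-\int F\cdot T_\phi g_\eps\di x$. Since $g_\eps\to g$ in $L^q$, this proves the convergence and~\eqref{e:sigma} for $c=0$. The general case follows from $T_\phi1=\nabla^\alpha\phi$. Taking $c=0$, $\phi=\eta_R$ and $R\to\infty$ gives $\sigma(\R^n)=0$.
\end{proof}

By Corollary~\ref{c:precise}, the next statement cannot be obtained by discarding an $\Haus s$-null set independent of $F$. Instead, we recover the limit of the averages of $g$ from a Radon--Nikodym derivative of $\sigma$.

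\begin{proposition}[Lebesgue points for $p=\infty$]\label{p:leb}
If $F\in\DM^{\alpha,\infty}$ and $g\in BV^\alpha\cap L^\infty$, then $|\div^\alpha F|$-a.e.\ point is a Lebesgue point of $g$.
\end{proposition}

\begin{proof}
Let $\mu=\div^\alpha F$ and $\nu=D^\alpha g$. Let $Z$ be the Borel set of points $x$ at which $c_r=(g)_{x,r}$ has no limit as $r\to0$. By Corollary~\ref{c:vmo} and Theorem~\ref{t:known}(iii), it is enough to show that $|\mu|(Z)=0$. We write $\E(r)=\E_g(x,r)$.

\smallskip
\emph{Step 1: averages with tails.}
Fix $\gamma\in(n,n+1-\alpha)$ and a radial non-increasing $\phi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For a finite measure $\tau$, put
\[
\langle\tau\rangle_r=\int\phi_{x,r}\di\tau,\qquad[\tau]_r=\sum_{j\ge0}2^{-j\gamma}\langle\tau\rangle_{2^jr}.
\]
Thus $[\tau]_r$ is the integral of a radial non-increasing weight comparable to $(1+|z-x|/r)^{-\gamma}$. If $\lambda\ge0$ is a finite measure, then for $\lambda$-a.e.\ $x$
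\begin{equation}\label{e:diff}
r^\gamma=o([\lambda]_r),\qquad\frac{[\tau]_r}{[\lambda]_r}\to\frac{\mathrm d\tau}{\mathrm d\lambda}(x)\qquad\text{as }r\to0,
\end{equation}
where $\frac{\mathrm d\tau}{\mathrm d\lambda}$ is the density of the absolutely continuous part. The first claim holds because $\liminf_{r\to0}r^{-n}\lambda(B_r(x))>0$ for $\lambda$-a.e.\ $x$. For the second, write $[\tau]_r$ as a positive superposition of the values $\tau(B_t(x))$. For fixed $\delta>0$, the radii $t\ge\delta$ contribute $O(r^\gamma)$. Besicovitch's differentiation theorem applies to the remaining ones.

\smallskip
\emph{Step 2: summation over scales.}
Suppose that two finite, possibly vector-valued, measures $\tau,\lambda$ and a bounded function $\omega$ satisfy, at the point $x$,
\begin{equation}\label{e:hyp}
|\langle\tau\rangle_t-c_t\langle\lambda\rangle_t|\le\omega(t)\E(t),\qquad|\langle\lambda\rangle_t|\le\omega(t)t^s\qquad\text{for all }t>0.
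\end{equation}
Lemma~\ref{l:local}(i) gives $|c_t-c_{t/2}|\le Ct^{-s}\E(t)$. Telescoping $c_{2^jr}-c_r$, we obtain
\begin{equation}\label{e:sum}
\begin{split}
|[\tau]_r-c_r[\lambda]_r|&\le C\sum_{j\ge0}2^{-j\gamma}\omega(2^jr)\sum_{i=0}^j2^{(j-i)s}\E(2^ir)\\
&=C\sum_{i\ge0}2^{-i\gamma}\tilde\omega(2^ir)\E(2^ir),
\end{split}
\end{equation}
where $\tilde\omega(t)=\sum_{l\ge0}2^{-l(\gamma-s)}\omega(2^lt)$. Since $\gamma<n+1-\alpha$, summing the weights gives
\[
\sum_{i\ge0}2^{-i\gamma}\E(2^ir)\le C[\,|\nu|\,]_r.
\]
So~\eqref{e:sum} is $O([\,|\nu|\,]_r)$. It is $o([\,|\nu|\,]_r)$ if, in addition, $\omega(t)\to0$ as $t\to0$ and $r^\gamma=o([\,|\nu|\,]_r)$. Indeed, then $\tilde\omega(t)\to0$, and the terms with $2^ir\ge\delta$ contribute $O(r^\gamma)$.

\smallskip
\emph{Step 3: $|\nu|(Z)=0$.}
The field $g\mathrm e_i$ belongs to $\DM^{\alpha,\infty}$, with fractional divergence $\nu_i$. Let $2\tau_i$ be the measure given by Lemma~\ref{l:sigma} for the pair $(g\mathrm e_i,g)$. For $\xi\in C_c^\infty$, the symmetry of the kernel gives $\int T_\xi(g-c)\di y=-\int\xi\di\nu$. Hence~\eqref{e:sigma} becomes
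\[
2\langle\tau\rangle_t-2c_t\langle\nu\rangle_t=-\int(g-c_t)\,T_{\phi_{x,t}}(g-c_t)\di y.
\]
In the double integral on the right, at least one variable lies in $B_t(x)$. By symmetry and Lemma~\ref{l:local}(i), its modulus is at most
\[
C\omega_0(t)\,t^{-\alpha}\int_{B_t(x)}|g-c_t|\di y\le C\omega_0(t)\E(t),
\]
where
\[
\omega_0(t)=\sup_{|y|<1}\int|g(x+tz)-c_t|\,\frac{\min\{1,|z-y|\}}{|z-y|^{n+\alpha}}\di z.
\]
The kernel here is integrable and $g$ is bounded. So $\omega_0$ is bounded, and it tends to zero at the points satisfying~\eqref{e:vmo}. Together with~\eqref{e:dens}, this proves~\eqref{e:hyp} for $(\tau,\nu)$, with $\omega(t)\to0$, at $|\nu|$-a.e.\ $x$.

By Step 2, $[\tau]_r-c_r[\nu]_r=o([\,|\nu|\,]_r)$. By~\eqref{e:diff}, $[\tau]_r/[\,|\nu|\,]_r$ converges and $[\nu]_r/[\,|\nu|\,]_r$ tends to a unit vector. Therefore $c_r$ converges $|\nu|$-a.e.

\smallskip
\emph{Step 4: $|\mu|(Z)=0$.}
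Let $\sigma$ be the measure of Lemma~\ref{l:sigma} for $(F,g)$. By~\eqref{e:sigma}, Lemma~\ref{l:local}(i) and $\|\nabla^\alpha\phi_{x,t}\|_1=Ct^s$, condition~\eqref{e:hyp} holds for $(\sigma,\mu)$ with $\omega=C\|F\|_\infty$. Thus
\[
|[\sigma]_r-c_r[\mu]_r|\le C\|F\|_\infty[\,|\nu|\,]_r.
\]
By Step 3, $\frac{\mathrm d|\nu|}{\mathrm d|\mu|}=0$ at $|\mu|$-a.e.\ point of $Z$. Dividing by $[\,|\mu|\,]_r$ and using~\eqref{e:diff}, we see that $c_r$ converges at $|\mu|$-a.e.\ point of $Z$. Hence $|\mu|(Z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:leibniz}]
Let $\mu=\div^\alpha F$. For $p=\infty$, the claim on Lebesgue points is Proposition~\ref{p:leb}. For $p=1$, the function $g$ is continuous. For $1<p<\infty$, a function in $L^{\alpha,q}$ has Lebesgue points outside a $C_{\alpha,q}$-null set~\cite[Sec.~6.2]{AH}, and Theorem~\ref{t:null} applies.

In all cases $g_\eps\to g^\star$ in $L^1(|\mu|)$. By Lemma~\ref{l:sigma}, $F\cdot\nabla^\alpha g_\eps\,\Leb n$ converges weakly$^*$ to $(F,D^\alpha g)=\sigma-g^\star\mu$. If $D^\alpha g$ is a function, then $F\cdot\nabla^\alpha g_\eps\to F\cdot\nabla^\alpha g$ in $L^1$. Formula~\eqref{e:ibp} is the identity $\sigma(\R^n)=0$. Finally, $\nabla^\alpha_\NL(g,\xi)=T_\xi g-g\nabla^\alpha\xi$, so~\eqref{e:sigma} gives
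\[
-\int gF\cdot\nabla^\alpha\xi\di x=\int\xi\di\sigma+\int F\cdot\nabla^\alpha_\NL(g,\xi)\di x.
\]
This is~\eqref{e:leibniz}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:precise}]
If such a $g$ exists, then $\capa_{\alpha,1}(K)=0$ by Propositions~\ref{p:leb} and~\ref{p:null}.

Conversely, let $\capa_{\alpha,1}(K)=0$ and start from a bounded open set $U_1\supset K$. Given $U_j$, choose $u_j\in C_c^\infty(U_j)$ as in Proposition~\ref{p:null}(c), with $\eps=10^{-j}$. Choose $r_j\in(0,1/j)$ so that $|u_i-1|\le10^{-i}$ on the $r_j$-neighborhood of $K$ for all $i\le j$. Then choose an open set $U_{j+1}\supset K$, contained in this neighborhood and in $U_j$, with $|U_{j+1}|\le r_j^n/j$.

The series $g=\sum_{j\ge1}(-1)^{j+1}u_j$ converges in $S^{\alpha,1}$, and $|g|\le3$ on each $U_j\setminus U_{j+1}$. So $g\in BV^\alpha\cap L^\infty$. Let $x\in K$. On $B_{r_j}(x)\setminus U_{j+1}$, the function $g$ is within $\frac19$ of $1$ for odd $j$, and within $\frac19$ of $0$ for even $j$. Hence $(g)_{x,r_j}$ does not converge. For the last assertion, take the set $K_0$ of Example~\ref{x:K0}.
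\end{proof}

\subsection{Proof of Theorem~\ref{t:mult}(i)}

The space $\DM^{\alpha,p}$ is complete for the norm $\|F\|_p+|\div^\alpha F|(\R^n)$. By uniform boundedness, $g\in L^\infty$ is a multiplier if and only if
\[
M_p(g)=\sup\Big\{\int gF\cdot\nabla^\alpha\xi\di x:\|F\|_{\DM^{\alpha,p}}\le1,\ \xi\in C_c^\infty,\ |\xi|\le1\Big\}<\infty.
\]

\begin{lemma}[Families of divergence-free fields]\label{l:signs}
Let $p\in[1,\infty]$. If $(F_i)$ is a countable family of divergence-free $C_c^\infty$ fields such that each $gF_i$ is smooth, then
\[
\int\sup_i|\div^\alpha(gF_i)|\di x\le M_p(g)\Big\|\sum_i|F_i|\Big\|_p.
\]
\end{lemma}

\begin{proof}
We may assume that the family is finite. For any choice of signs, $F=\sum\pm F_i$ has $\div^\alpha F=0$. So $\|\div^\alpha(gF)\|_1$ is bounded by the right-hand side. Now average over the signs, noting that the average of $|\sum\pm a_i|$ is at least $\max|a_i|$.
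\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}\textup{(i)}]
\emph{Step 1: sufficiency.}
By~\cite[Cor.~1.4]{Li}, if the symbol of an operator $A$ is $\alpha$-homogeneous and smooth on the sphere, then for $1<q<\infty$ and Schwartz functions $u,\xi$,
\[
\|A(u\xi)-uA\xi-\xi Au\|_q\le C\|\xi\|_{BMO}\|(-\Delta)^{\alpha/2}u\|_q.
\]
We apply this to the components of $\nabla^\alpha$. As the Riesz transforms are bounded on $L^q$, we get $\|\nabla^\alpha_\NL(u,\xi)\|_q\le C\|\xi\|_\infty\|\nabla^\alpha u\|_q$.

For $u\in C_c^\infty$, the distribution $\div^\alpha_\NL(u,F)=T_u\cdot F-F\cdot\nabla^\alpha u$ is an $L^1$ function with zero integral. By duality, its norm is at most $C\|F\|_p\|\nabla^\alpha u\|_q$. By density, these conclusions extend to all $g\in S^{\alpha,q}$. If $g$ is also bounded, then $gF\in L^1\cap L^p$, and~\eqref{e:leibniz} shows that $\div^\alpha(gF)$ is a finite measure.

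\smallskip
\emph{Step 2: necessity.}
Let $g$ be a multiplier. By translation invariance, $M_p(g_\eps)\le M_p(g)$. The field $b=\nabla^\alpha g_\eps=g*\nabla^\alpha\varrho_\eps$ is continuous and belongs to $L^q$. It suffices to prove that $\|b\|_q\le CM_p(g)$ and to let $\eps\to0$.

Let $\mathsf M$ be the Hardy--Littlewood maximal operator, and let $\Omega_j=\{\mathsf Mb>2^j\}$ for $j\in\mathbb Z$. Take a Whitney family of balls $B_r(x)$ in $\Omega_j$, with bounded overlap and $\operatorname{dist}(x,\Omega_j^c)=2r$, such that the balls $B_{r/4}(x)$ cover $\Omega_j$. Comparing with $\mathsf Mb$ at a nearest point of $\Omega_j^c$, we get $r^{-n}\E_{g_\eps}(x,r)\le C2^j$.

Since $n\ge2$, there are fields $V^1,\dots,V^n$ as in Lemma~\ref{l:local}(ii), with $V^l=\mathrm e_l$ on $B_{1/2}$. Thus there is $C_0\ge1$ such that, for every Whitney ball of $\Omega_j$,
\[
|\div^\alpha(g_\eps V^l_{x,r})-b_l|\le C_02^j\quad\text{on }B_{r/4}(x).
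\]
Let $(F_i)$ list the fields $2^{j(q-1)}V^l_{x,r}$, over all $j$, all $l$ and all these balls. Then $\sum_i|F_i|\le C(\mathsf Mb)^{q-1}$.

If $b(z)\ne0$, choose $l$ with $|b_l(z)|\ge|b(z)|/\sqrt n$, and $j$ with $2C_02^j<|b_l(z)|\le4C_02^j$. Then $z\in\Omega_j$, and so
\[
\sup_i|\div^\alpha(g_\eps F_i)(z)|\ge C_02^{jq}\ge c|b(z)|^q.
\]
Lemma~\ref{l:signs} and the maximal theorem give $\|b\|_q^q\le CM_p(g)\|b\|_q^{q-1}$, as required.
\end{proof}

\section{Examples}\label{s:examples}

For $d\in(0,1)$, let $\mathsf C_d\subset[0,1]$ be the symmetric Cantor set with two pieces of ratio $2^{-1/d}$. It is Ahlfors regular of dimension $d$.

\subsection{Examples for Theorem~\ref{t:null}(ii)}

Both sets below are Ahlfors regular of dimension $s=n-\alpha$. In particular, their $\Haus s$ measure is positive and finite.

\begin{example}[A null set]\label{x:K0}
Let $K_0=\mathsf C_{1-\alpha}\times[0,1]^{n-1}$. On the line, $\DM^{\alpha,\infty}=BV^{\alpha,\infty}$. Hence Corollary~\ref{c:vmo} and Proposition~\ref{p:null} provide $h_j\in C_c^\infty(\R)$ with $\chi_{\mathsf C_{1-\alpha}}\le h_j\le2$ and $\|h_j\|_{\alpha,1}\to0$. Fix $R$ with $K_0\subset B_R$. By~\eqref{e:T}--\eqref{e:1d}, $\|\eta_R\tilde h_j\|_{\alpha,1}\le C\|h_j\|_{\alpha,1}$. Therefore $\capa_{\alpha,1}(K_0)=0$.
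\end{example}

\begin{example}[A charged set]
Let $K_1=(\mathsf C_{s/n})^n$, and let $\theta$ be its natural probability measure, so that $\theta(B_r(x))\le Cr^s$. We claim that
\begin{equation}\label{e:trace}
\int|u|\di\theta\le C\|u\|_{\alpha,1}\qquad\text{for all }u\in C_c^\infty.
\end{equation}
This gives $\capa_{\alpha,1}(K_1)>0$.

Put $d(z)=\operatorname{dist}(z,K_1)$. We first prove a weighted Poincar\'e inequality of the type introduced by Boas and Straube~\cite{BS}. There is $\delta>0$ such that every interval $I$ contains an interval $I^\circ$ of length $\delta|I|$ at distance at least $\delta|I|$ from $\mathsf C_{s/n}$. For a cube $Q=\prod I_i$ of side $\ell(Q)$ and a smooth $v$, let $v_Q$ be the average of $v$ on $\prod I_i^\circ$.

If $Q'$ is a dyadic child of $Q$, we pass from one box to the other by changing one factor at a time. Since $n\ge2$, at each step some other coordinate stays at distance at least $\delta\ell(Q)/2$ from $\mathsf C_{s/n}$. Therefore
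\[
|v_{Q'}-v_Q|\le C\ell(Q)^{1-n}\int_{Q\cap\{d\ge\delta\ell(Q)/2\}}|\nabla v|\di z.
\]
Telescoping over the dyadic subcubes $P$ of $Q$, we get
\[
\int_Q|v-v_Q|\di z\le C\sum_P\ell(P)\int_{P\cap\{d\ge\delta\ell(P)/2\}}|\nabla v|\di z\le C\int_Qd\,|\nabla v|\di z.
\]

Now take $v=I_{1-\alpha}u$. A Littlewood--Paley decomposition gives
\[
u=\psi_0*u+\sum_{j\ge1}2^{j(1-\alpha)}\psi_j*v.
\]
Here $\psi_0$ is a Schwartz function, and $\psi_j=2^{jn}\psi(2^j\cdot)$ for a Schwartz function $\psi$ with zero integral. Applying the Poincar\'e inequality on the cubes centered at $x$ of sides $2^{m-j}$, $m\ge0$, and using the decay of $\psi$, we find
\[
|\psi_j*v(x)|\le C2^{jn}\int\frac{d(z)|\nabla v(z)|}{(1+2^j|x-z|)^{n+1}}\di z.
\]
The growth bound on $\theta$ gives $\int(1+2^j|x-z|)^{-n-1}\di\theta(x)\le C2^{-js}(1+2^jd(z))^{-1-\alpha}$. Hence
\[
\int|u|\di\theta\le C\|u\|_1+C\int\sum_{j\ge1}\frac{2^jd(z)}{(1+2^jd(z))^{1+\alpha}}\,|\nabla v(z)|\di z.
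\]
The sum is uniformly bounded and $\nabla v=\nabla^\alpha u$, so~\eqref{e:trace} follows.
\end{example}

\subsection{Examples for Theorem~\ref{t:mult}(ii)}

\begin{example}[The case $p=\infty$]
Fix $d\in(1-\alpha,1)$, and let $\theta$ be the natural probability measure on $\mathsf C_d$. Let $h=H*\theta$, where $H(t)=c\operatorname{sgn}(t)|t|^{\alpha-1}$ is the one-dimensional kernel in~\eqref{e:ftc}. Then $h$ is bounded, because $d>1-\alpha$, and $D^\alpha h=\theta$. Fix $R$ with $[0,1]^n\subset B_R$. By~\eqref{e:T}--\eqref{e:1d}, $g=\eta_R\tilde h\in BV^\alpha\cap L^\infty$.

Each of the $2^j$ gaps $I$ of generation $j$ has length $\ell=\ell_j$ comparable to $2^{-j/d}$. On it,
\[
-h'(t)=c\int|t-z|^{\alpha-2}\di\theta(z)\ge c\,2^{-j}\ell^{\alpha-2}.
\]
Place at least $c\ell^{1-n}$ disjoint open cubes $Q$ of side $\ell$ in $I\times[0,1]^{n-1}$. Fix a non-zero $A\ge0$ in $C_c^\infty((0,1)^n\cap\{x_2<\frac13\})$. Let $A_Q$ be its copy rescaled to $Q$, and set
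\[
F_Q=\ell\,(\partial_2A_Q,-\partial_1A_Q,0,\dots,0).
\]
These fields are divergence-free, uniformly bounded and disjointly supported. Moreover, $\div^\alpha(gF_Q)=\ell\,\partial_2I_{1-\alpha}(h'A_Q)$.

Let $x$ be in the upper third of $Q$ with respect to $x_2$. On the support of $A_Q$, the kernel of $\partial_2I_{1-\alpha}$ at $x$ has constant sign and modulus at least $c\ell^{-n-\alpha}$. Consequently,
\[
\int_Q|\div^\alpha(gF_Q)|\di x\ge c\,2^{-j}\ell^{n-1}.
\]
Each generation thus contributes at least $c$ to $\int\sup_Q|\div^\alpha(gF_Q)|\di x$. By Lemma~\ref{l:signs}, $M_\infty(g)=\infty$.
\end{example}

\begin{example}[The case $p=1$]
Suppose that every $g\in S^{\alpha,\infty}$ is a multiplier of $\DM^{\alpha,1}$. By uniform boundedness, $\|\div^\alpha(gF)\|_1\le C\|g\|_{\alpha,\infty}\|F\|_1$ for all $g\in C_c^\infty$, possibly complex-valued, and all divergence-free $F\in C_c^\infty$.

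Consider the Riesz products
\[
b(t)=\prod_{j=1}^m\Big(1+\frac i{\sqrt m}\cos(3^jt)\Big)-1.
\]
They have zero mean, $|b|\le3$, and Fourier coefficients $|\hat b(3^j)|=\frac1{2\sqrt m}$ for $1\le j\le m$. Let $h$ be the trigonometric polynomial with zero mean and $\nabla^\alpha h=b$. Then $\|h\|_\infty\le C$, because $\sum_{l\ge1}l^{-\alpha}\sin(lt)$ is integrable on $(0,2\pi)$. Fix $\phi\in C_c^\infty(\R^n)$ with $\sum_{l\in\mathbb Z}\phi((t+2\pi l)\mathrm e_1)=1$ for all $t$. Put $g=\phi\tilde h$ and $a(t)=g(t\mathrm e_1)$. Then
\[
\|g\|_{\alpha,\infty}\le C,\qquad|\hat a(3^j)|=\pi\,3^{-j\alpha}m^{-1/2}\quad(1\le j\le m).
\]

Take a closed polygon which agrees with the $x_1$-axis in a neighborhood of $\operatorname{supp}\phi$. The mollifications $F_\eps$ of its unit tangent measure are divergence-free and bounded in $L^1$. Off the axis, $\div^\alpha(gF_\eps)=I_{1-\alpha}(\nabla g\cdot F_\eps)$ converges pointwise to a fixed non-zero multiple of
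\[
W(x)=\int_\R a'(t)\,|x-t\mathrm e_1|^{1-\alpha-n}\di t.
\]
By Fatou's lemma, $\|W\|_1\le C$ uniformly in $m$.

On the other hand, $(1+t^2)^{(1-\alpha-n)/2}$ is integrable and is a mixture of Gaussians, so its Fourier transform is positive and continuous. Write $x=(x_1,x')$. Taking the Fourier transform of $W(\cdot,x')$ at $3^j$, we obtain
\[
\int_\R|W(x_1,x')|\di x_1\ge c\,3^j|\hat a(3^j)|\,|x'|^{2-\alpha-n}\qquad\text{for }3^{-j}<|x'|<3^{1-j}.
\]
Integrating over these annuli and summing over $1\le j\le m$ gives $\|W\|_1\ge c\sqrt m$. This is a contradiction for large $m$.
\end{example}

\end{document}
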